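\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof that Coverage Extension is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhaskar and Kumar proved that it is NP-complete to decide whether values prescribed on some subsets of $[m]$ agree with a coverage function. Their proof rests on the hardness of the fractional chromatic number. We give a direct reduction from satisfiability. It prescribes only the values $1$ and $2$, and each direction of its analysis takes a few lines.

We also give short proofs of their other two hardness results, for proper learning and for additive $L_1$ approximation. The first no longer needs a reconstruction algorithm, and the second no longer needs the ellipsoid method.
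\end{abstract}

\section{Introduction}

Given the weights of some unions of unknown sets $A_1,\dots,A_m$, how hard is it to tell whether such sets exist? The map sending $S\subseteq[m]=\{1,\dots,m\}$ to the weight of $\bigcup_{j\in S}A_j$ is called a \emph{coverage function}, so this is the problem of extending a partial function to a coverage function. Bhaskar and Kumar~\cite{BK} determined its complexity, motivated in part by learning and property testing. In this paper we show that the hardness follows almost immediately from that of SAT.

\paragraph*{Our Contribution}
An instance of \emph{Coverage Extension} lists $n$ \emph{defined sets} $T_1,\dots,T_n\subseteq[m]$ and nonnegative rationals $f_1,\dots,f_n$. It is \emph{extendible} if some coverage function $f$ has $f(T_i)=f_i$ for every $i$. We write $d=\max_i|T_i|$ and $F=\sum_i f_i$. Our main contribution is a simpler proof of the following theorem of Bhaskar and Kumar.

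\begin{theorem}\label{thm:main}
Coverage Extension is NP-complete.
\end{theorem}

The idea is that a satisfying assignment is already a coverage function on the universe $\{\mathsf{true},\mathsf{false}\}$, in which each literal covers its own value. Conversely, in any extension, a single point of the universe determines a satisfying assignment. The only hardness result we use for this is Cook's theorem that satisfiability of CNF formulas is NP-complete~\cite{Cook}.

The same instances give the learning lower bound of~\cite{BK}. A coverage function is \emph{succinct} if the size of its universe is bounded by a fixed polynomial in $m$.

\begin{theorem}\label{thm:pac}
If succinct coverage functions are properly PAC-learnable, then $\mathrm{RP}=\mathrm{NP}$. This holds even if the target has a universe of two points and the learner may return any coverage function.
\end{theorem}

Finally, \emph{Coverage Norm Extension} asks for $OPT$, the minimum of $\sum_i|f(T_i)-f_i|$ over coverage functions $f$. The next theorem is proved in~\cite{BK} by a chain of reductions through weak membership and weak validity problems. We obtain it by a union bound and scaling.

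\begin{theorem}\label{thm:norm}
Fix a polynomial $p$ and $0\le\delta<1$. Computing a number $\beta$ with $OPT\le\beta\le OPT+2^{p(n,m)}F^\delta$ is NP-hard, even for instances with $d=2$.
\end{theorem}

We do not revisit the approximation algorithms of~\cite{BK}.

\paragraph*{Related Work}
The proof of Theorem~\ref{thm:main} in~\cite{BK} describes coverage functions by their $W$-transform~\cite{CH} and identifies extensions with fractional colourings. It uses the existence of fractional colourings that cover each vertex exactly once and have a prescribed total weight. The hardness itself is imported from Khot's inapproximability results for colouring~\cite{Khot}. Our proof needs none of these ingredients. We retain from~\cite{BK} the small certificate, the use of the values $1,1,2$ to make two sets disjoint, and the use of the whole ground set to fix the total weight.

Closely related problems ask whether prescribed probabilities are consistent. Georgakopoulos, Kavvadias and Papadimitriou~\cite{GKP} proved NP-completeness for probabilities of clauses with at most two literals, and Kavvadias and Papadimitriou~\cite{KP} showed that positive literals suffice for hardness (see the account in~\cite{KMM}). Pitowsky~\cite{Pit} treated pairwise intersections by a reduction from 1-in-3 SAT. Calders~\cite{Cal} and Tatti~\cite{Tat} treated itemset frequencies. Tatti starts from 3SAT, but adds an item and up to sixteen itemsets for each clause, as well as a marker of exponentially small frequency. Recently, Kaski, Mannila and Mohapatra~\cite{KMM} showed that the minimum probability of a union is NP-hard to compute, again through fractional colouring.

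This literature implicitly gives a second proof of Theorem~\ref{thm:main}. One passes from SAT to 3-colouring or 1-in-3 SAT, and from there to a consistency problem for probabilities. One then removes the normalisation by adding a set that contains all the others, as Caprara et al.~\cite{CFGLL} do for the correlation cone, and rewrites intersections in terms of unions. Our reduction has no intermediate problem, and uses one defined set for each clause. We follow the longer route only for Theorem~\ref{thm:norm}, where $d=2$ is required.

The devices in our reduction have precedents. Adding one common false literal to every clause is the standard reduction from SAT to not-all-equal SAT. Calders's encoding of Boolean formulas by itemsets~\cite{Cal} uses complementary items, together with a marker that reserves half of the data for balancing their frequencies. Our observation is that, for coverage functions, the literals and this one extra element are all that is needed.

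\section{Preliminaries}

A coverage function is specified by a finite universe $U$, weights $w_u\ge0$ for $u\in U$, and sets $A_1,\dots,A_m\subseteq U$. Writing $A(S)=\bigcup_{j\in S}A_j$ and $w(X)=\sum_{u\in X}w_u$, its values are $f(S)=w(A(S))$. In particular,
\begin{equation}\label{eq:int}
w(A_i\cap A_j)=f(\{i\})+f(\{j\})-f(\{i,j\}).
\end{equation}
Points that have weight zero or lie in no $A_j$ can be deleted, so we assume that all weights are positive and that $U=A([m])$. Only the empty set then has weight zero, which gives two facts.
\begin{enumerate}
\item[(a)] If $f(S)=f([m])$, then $A(S)=U$.
\item[(b)] If $f(\{i,j\})=f(\{i\})+f(\{j\})$, then $A_i\cap A_j=\emptyset$.
\end{enumerate}

\section{Coverage Extension and PAC-Learning}

Membership in NP is the usual Carath\'eodory argument, which we include for completeness.

\begin{proposition}[\cite{BK}]\label{prop:np}
Every extendible instance has an extension with $|U|\le n$, and Coverage Extension is in NP.
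\end{proposition}

\begin{proof}
Take an extension with $|U|$ minimum. Let $a_u\in\{0,1\}^n$ record which of $A(T_1),\dots,A(T_n)$ contain $u$, so that $\sum_u w_ua_u=(f_1,\dots,f_n)$. The vectors $a_u$ are linearly independent: otherwise we could move $w$ along a linear dependence until some weight first became zero, and delete that point. Hence $|U|\le n$. The sets $A_1,\dots,A_m$ are a certificate of at most $mn$ bits, since Gaussian elimination recovers the unique weights, and we can check that they are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to reduce from SAT. Let $\varphi$ be a CNF formula with at least one variable, and view each clause as a nonempty set of literals. The ground set consists of the literals $x,\bar x$ of all variables, and one more element $z$. Define the partial function
\[
h(T)=
\begin{cases}
1 & \text{if $T$ is a singleton,}\\
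2 & \text{if $T=\{x,\bar x\}$ for a variable $x$,}\\
2 & \text{if $T=C\cup\{z\}$ for a clause $C$,}\\
2 & \text{if $T$ is the whole ground set.}
\end{cases}
\]
This takes polynomial time. We show that $\varphi$ is satisfiable iff $h$ is extendible.

Given a satisfying assignment, take $U=\{\mathsf{true},\mathsf{false}\}$ with unit weights. Let $A_\ell=\{\text{the value of }\ell\}$ for each literal $\ell$, and let $A_z=\{\mathsf{false}\}$. Each singleton covers one point. Every other defined set covers both points, because each clause has a true literal. So $h$ is extendible.

Given an extension, pick a point $u\notin A_z$, which exists because $w(A_z)=1<2=w(U)$. Call a literal $\ell$ true if $u\in A_\ell$. By (a) and (b), the sets $A_x$ and $A_{\bar x}$ partition $U$, so this is a truth assignment. For each clause $C$, fact (a) gives $u\in A(C\cup\{z\})$. Since $u\notin A_z$, some literal of $C$ is true. So $\varphi$ is satisfiable.
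\end{proof}

\subsection*{Proper PAC-learning of Coverage Functions}

A proper PAC-learner receives samples $(S,f^*(S))$, where $f^*$ is the target and the sets $S$ are drawn independently from an arbitrary distribution $\mu$. For all small enough $\epsilon,\delta>0$, it runs in time $\mathrm{poly}(m,1/\epsilon,1/\delta)$ and, with probability at least $1-\delta$, returns a function $g$ in the class with $\Pr_{S\sim\mu}[g(S)\ne f^*(S)]\le\epsilon$. As usual, $g$ may be represented in any form that can be evaluated in polynomial time.

We follow the argument of Pitt and Valiant~\cite{PV}, as do Bhaskar and Kumar. They verify the learner's output with the reconstruction algorithm of~\cite{CH}. Here we can read an assignment directly from the values of $g$.

\begin{proof}[Proof of Theorem~\ref{thm:pac}]
Given $\varphi$, construct $h$ as above. Run the learner on samples $(T,h(T))$, where $T$ is uniform over the $n$ defined sets, with a small constant $\delta\le1/2$ and $\epsilon=\delta/n$. Let $g$ be its output. Start with $Z=\{z\}$, and for each variable $x$ in turn add to $Z$ one literal $\ell\in\{x,\bar x\}$ with $g(Z\cup\{\ell\})<2$. Reject if any step fails or exceeds its polynomial time bound. Otherwise make the literals in $Z$ false, and accept iff this assignment satisfies $\varphi$. An unsatisfiable formula is never accepted.

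If $\varphi$ is satisfiable, the samples come from a coverage function on two points. Since $\epsilon<1/n$, with probability at least $1/2$ the output $g$ is a coverage function extending $h$. In that case $g(Z)=1$ at the start. Whenever $g(Z)<2$, some point lies outside $A(Z)$, and one of the disjoint sets $A_x,A_{\bar x}$ misses it, so the next step succeeds. At the end, $g(Z)<2=g(C\cup\{z\})$ for each clause $C$. By monotonicity $C\not\subseteq Z$, so $C$ has a true literal and we accept. Thus SAT is in RP.
\end{proof}

\section{Coverage Norm Extension}

To obtain $d=2$ we start from 3-colourability of graphs, which is NP-complete~\cite{GJS}. The construction combines known pieces: the colouring encoding used for probabilistic satisfiability and itemset frequencies~\cite{GKP,Cal}, and the enclosing set of~\cite{CFGLL}. Wang and Wu~\cite{WW} gave an error-tolerant version of that encoding for itemsets. The following lemma is proved in the appendix.

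\begin{lemma}\label{lem:gap}
From a graph $G$ one can construct in polynomial time an instance with $d=2$ and values in $\{1,2,3\}$, such that $OPT=0$ if $G$ is 3-colourable and $OPT\ge1/n$ otherwise.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
We may assume that $p$ has nonnegative integer coefficients. Multiply all values in the instance of Lemma~\ref{lem:gap} by
\[
L=\bigl(4n^2\,2^{p(n,m)}\bigr)^{\lceil 1/(1-\delta)\rceil},
\]
an integer with polynomially many bits. Coverage functions are closed under positive scaling, so now $OPT=0$ if $G$ is 3-colourable and $OPT\ge L/n$ otherwise. Since $F\le3nL$, the permitted error is at most $3n\,2^{p(n,m)}L^\delta<L/n$. Hence $\beta<L/n$ iff $G$ is 3-colourable.
\end{proof}

\appendix
\section{Appendix}

\subsection*{Proof of Lemma~\ref{lem:gap}}

Let $G=(V,E)$. The ground set is $(V\times\mathbb Z_3)\cup\{r\}$. Say that $(v,c)$ \emph{conflicts} with $(v,c')$ for $c'\ne c$, and with $(v',c)$ for $vv'\in E$. For $a,b\in V\times\mathbb Z_3$, prescribe
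\[
h(\{a\})=1,\qquad h(\{a,b\})=2\ \text{ if $a$ and $b$ conflict},\qquad h(\{r\})=h(\{r,a\})=3.
\]
There are $n=9|V|+3|E|+1$ defined sets.

If $\chi:V\to\mathbb Z_3$ is a proper colouring, take $U=A_r=\mathbb Z_3$ with unit weights and $A_{(v,c)}=\{\chi(v)+c\}$. Conflicting elements cover different points, so this extends $h$ and $OPT=0$.

Suppose now that $G$ is not 3-colourable. Let $f$ be any coverage function, and let $\eta$ be the largest value of $|f(T)-h(T)|$ on a defined set. By~\eqref{eq:int}, we have $w(A_a\cap A_b)\le3\eta$ for conflicting $a,b$, and $w(A_r\cap A_a)\ge1-3\eta$ for all $a\in V\times\mathbb Z_3$. For a vertex $v$, put $B_v=A_r\setminus\bigcup_cA_{(v,c)}$. By inclusion--exclusion,
\[
w(B_v)\le w(A_r)-\sum_c w(A_r\cap A_{(v,c)})+\sum_{c<c'}w(A_{(v,c)}\cap A_{(v,c')}),
\]
which is at most $(3+\eta)-3(1-3\eta)+9\eta=19\eta$.

Every $u\in A_r$ lies in some $B_v$, or in some $A_{(v,c)}\cap A_{(v',c)}$ with $vv'\in E$. Otherwise, giving each vertex $v$ a colour $c$ with $u\in A_{(v,c)}$ would colour $G$ properly. The union bound now gives
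\[
3-\eta\le w(A_r)\le19\eta|V|+9\eta|E|.
\]
Therefore $3\le(19|V|+9|E|+1)\eta\le3n\eta$. The $L_1$ error of $f$ is thus at least $\eta\ge1/n$. \qed

\end{document}
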